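\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\gs}{g_{\mathrm{sph}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A short proof of the singular Llarull theorem]
{A short proof of Llarull's theorem for $L^\infty$ metrics with punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chu, Lee and Zhu showed that Llarull's rigidity theorem remains valid for
$L^\infty$ metrics which are smooth away from finitely many points. We give a
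short proof based on the index theorem for smooth closed manifolds and Hardy's
inequality. It needs no conformal deformation, Green function, regularity theory
for measurable coefficients, or index theory on non-compact manifolds. The same
argument covers singular submanifolds of codimension at least three.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Llarull's theorem \cite{Llarull} is one of the basic sharp comparison results
for scalar curvature. It says that a smooth area non-increasing map of non-zero
degree from a closed connected spin manifold $(M^n,g)$, $n\geq3$, with
$\scal_g\geq n(n-1)$ to the unit sphere $(\Sph^n,\gs)$ is an isometry. Gromov's
lectures \cite{Gromov} survey the subject, and raise the following problem in
Section 3.9.

\begin{ques}
For which sets $\cS\subset\Sph^n$ is $\gs$ the only smooth metric $g$ on
$\Sph^n\setminus\cS$ with $g\geq\gs$ and $\scal_g\geq n(n-1)$?
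\end{ques}

A pair of antipodal points has this property; see
\cite{Gromov,HuLiuShi,HKKZ1} and, for all $n\geq3$, \cite{BBHW,WangXie1}. More
sets can be removed if the metric is assumed to lie in the class that appears in
Schoen's conjecture on removable singularities
\cite[Conjecture 1.5]{LiMantoulidis}.

\begin{defn}
An $L^\infty$ metric on a closed manifold $M$ is a measurable symmetric
$2$-tensor $g$ for which there are a smooth metric $g_0$ and a constant
$\Lambda>1$ with $\Lambda^{-1}g_0\leq g\leq\Lambda g_0$ almost everywhere.
\end{defn}

Chu-Lee-Zhu \cite[Theorem 1.4]{ChuLeeZhu} proved the theorem below for finite
$\cS$, and the purpose of this note is to give a simpler proof of their result.
We allow $\cS$ to have positive dimension, since singular circles arise anyway
when we treat odd $n$.

\begin{thm}\label{intro-main}
Let $M^n$, $n\geq3$, be a closed connected spin manifold. Let $\cS\subset M$ be a
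finite set or, more generally, a finite disjoint union of closed embedded
submanifolds of codimension at least $3$. Consider an $L^\infty$ metric $g$ on
$M$ and a Lipschitz map $f:M\to\Sph^n$ with $\deg f\neq0$. Assume that on
$M\setminus\cS$ both are smooth and
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] $\scal_g\geq n(n-1)$;
\item[(b)] $|\Lambda^2\dd f|\leq1$.
\end{enumerate}
Then $f^*\gs=g$ on $M\setminus\cS$, and $f:M\to\Sph^n$ is a distance isometry.
\end{thm}

Applied to the identity map, this answers Gromov's question for such sets within
the class of $L^\infty$ metrics.

\begin{cor}
Let $\cS\subset\Sph^n$ be as above. If an $L^\infty$ metric $g$ on $\Sph^n$ is
smooth outside $\cS$, with $g\geq\gs$ and $\scal_g\geq n(n-1)$ there, then
$g=\gs$ outside $\cS$.
\end{cor}

The earlier proofs known to us send $\cS$ to infinity. In \cite{ChuLeeZhu}, a
first conformal change, controlled by De Giorgi-Nash-Moser theory, makes the
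curvature inequality strict. A second one, built from a Green function as in
\cite{LiMantoulidis}, makes $M\setminus\cS$ complete. The map is deformed to be
locally constant at infinity, and a variant of Zhang's non-compact Llarull
theorem \cite{Zhang}, which rests on the relative index theorem, gives a
contradiction. Wang-Xie \cite{WangXie2} carried this scheme over to certain
singular sets of codimension at least $\frac n2+1$. Using weighted scalar
curvature and a finer blow-up, Wang-Wang-Xie \cite[Theorem 1.3]{WangWangXie}
reached all finite simplicial complexes of codimension at least $3$; see also
Bi-Zhu \cite{BiZhu} for enlargeable spaces. Thus Theorem~\ref{intro-main} is
known in the generality stated, and our contribution is the proof.

We work with the given incomplete metric. Let $r$ be a regularized distance to
$\cS$. We add a potential of size $\e/r$ to Llarull's twisted Dirac operator and
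smooth the data near $\cS$, with no control on the curvature. The ordinary index
theorem provides a spinor in the kernel. One integration by parts shows that
these spinors cannot concentrate at $\cS$, so they subconverge to a solution
$u\not\equiv0$ with $\int r^{-1}|u|^2<\infty$. In the Lichnerowicz formula the
potential costs $O(\e r^{-2})$. If the curvature inequality is strict somewhere,
Hardy's inequality absorbs this error, and a cut-off argument for $|u|^{1/2}$
gives $u\equiv0$. Elliptic theory is applied only to operators with smooth
coefficients.

Several ingredients are borrowed. The twisted operator, its curvature estimate
and the use of a long circle in odd dimensions are Llarull's \cite{Llarull}. The
endomorphism $V$ below is Zhang's \cite{Zhang}, and potentials depending on a
distance function were used by Cecchini \cite{Cecchini} and Cecchini-Zeidler
\cite{CecchiniZeidler}. Inequality \eqref{eqn:Kato} is a refined Kato inequality;
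see \cite{CGH}, and \cite{HKKZ2} for related spectral estimates for Dirac
operators with potential. The cut-off argument is of the kind used by Yau
\cite{Yau}. The reduction to the identity $\scal_g\equiv\sigma_f$ follows
\cite{ChuLeeZhu}, and an inverse-square lower bound, obtained by conformal
blow-up, also serves to absorb errors in \cite{WangWangXie}. The step that
replaces the blow-up is Proposition~\ref{prop:exist}.

\section{Deformation of the Dirac operator}\label{sec:Dirac}

In this section we construct the spinor and derive a differential inequality for
its length. Let $M,\cS,g,f$ be as in Theorem~\ref{intro-main}, but \emph{without}
assumptions (a) and (b). Adding a point if necessary, we take
$\cS\neq\emptyset$. Write $\Omega=M\setminus\cS$, and fix a continuous function
$r:M\to[0,1]$ which is smooth and positive on $\Omega$ and equals
$d_{g_0}(\cdot,\cS)$ near $\cS$. Unless indicated otherwise, norms, integrals and
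$\Delta=\mathrm{div}\,\mathrm{grad}$ refer to $(\Omega,g)$. Since $g$ is
comparable to $g_0$, there is a constant $C$ with
\begin{equation}\label{eqn:basic}
|\dd r|+|\dd f|\leq C,\qquad \mathrm{vol}\{r\leq t\}\leq Ct^3
\quad\text{for all }t>0.
\end{equation}
If $\mu_1,\dots,\mu_n$ are the singular values of $\dd f$, we put
\[
\sigma_f=\sum_{i\neq j}\mu_i\mu_j .
\]
This is a continuous function on $\Omega$.

For the rest of the section, $n$ is even. Let $\Sigma\Omega$ and $\Sigma\Sph^n$
be the complex spinor bundles, with grading involutions $\omega,\bar\omega$ and
skew-adjoint Clifford multiplications $c,\bar c$. Let
$\cD=\sum_ic(e_i)\nabla_{e_i}$ be the twisted Dirac operator on
$E=\Sigma\Omega\otimes f^*\Sigma\Sph^n$. It is formally self-adjoint, and odd for
the grading $\omega\otimes\bar\omega$. We use two classical facts from the smooth
theory \cite{LawsonMichelsohn,Llarull}; the index computation can also be found
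in \cite[Section 5.1]{Bar}.

\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(I)] \emph{Index theorem.} For a metric and a map which are smooth on all
of $M$, the operator $\cD$ on $M$, from even to odd sections, has index
$\pm2\deg f$.
\item[(II)] \emph{Lichnerowicz formula.} We have
$\cD^2=\nabla^*\nabla+\frac14\scal_g+\mathcal R$ where, in orthonormal bases with
$\dd f(e_i)=\mu_i\bar e_i$,
\[
\mathcal R=-\frac12\sum_{i<j}\mu_i\mu_j\,c(e_i)c(e_j)\otimes
\bar c(\bar e_i)\bar c(\bar e_j)\geq-\frac14\sigma_f .
\]
\end{enumerate}

As $f$ is Lipschitz, the compact set $f(\cS)$ has measure zero, so it omits a
point of $\Sph^n$. Hence there is a smooth vector field $X$ on $\Sph^n$ with
$|X|\leq1$ everywhere and $|X|=1$ near $f(\cS)$. Define
\[
V=\sqrt{-1}\,\omega\otimes\bar c(X\circ f).
\]
This endomorphism of $E$ is self-adjoint and odd, anticommutes with each
$c(e_i)$, and satisfies $V^2=|X\circ f|^2$. In particular $T=\cD V+V\cD$ has order
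zero:
\begin{equation}\label{eqn:T}
T=\sum_ic(e_i)(\nabla_{e_i}V),\qquad |T|\leq A|\dd f|,
\end{equation}
where $A=n\max|\nabla X|$ depends on neither $g$ nor $f$ once $X$ is fixed.

\begin{prop}\label{prop:exist}
For every $\e>0$ there is a smooth section $u\not\equiv0$ of $E$ over $\Omega$
such that
\begin{equation}\label{eqn:u}
\cD u+\frac{\e}{r}\,Vu=0\qquad\text{and}\qquad\int\frac{|u|^2}{r}<\infty .
\end{equation}
\end{prop}

\begin{proof}
Write $\psi=\e/r$. Choose $r_0>0$ so small that, with $U=\{r<r_0\}$, we have
$\psi\geq A|\dd f|$ on $U\setminus\cS$ and $|X|=1$ on a neighborhood of
$f(\overline U)$. The set $K=M\setminus U$ is compact and lies in $\Omega$.

For each integer $j>2/r_0$, take a smooth metric $g_j$ on $M$ and a smooth map
$f_j:M\to\Sph^n$ which agree with $g$ and $f$ on $\{r\geq1/j\}$. By Whitney
approximation, $f_j$ can be chosen so $C^0$-close to $f$ that $\deg f_j=\deg f$
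and $|X\circ f_j|=1$ on $U$. Next, interpolate convexly over
$\{1/j\leq r\leq2/j\}$ between $\psi$ and a constant larger than
$A\max_M|\dd f_j|_{g_j}$. This gives a smooth function $\psi_j>0$ on $M$ with
\[
\psi_j=\psi\ \text{ on }\{r\geq2/j\},\qquad
\psi_j\geq A|\dd f_j|_{g_j}\ \text{ on }U .
\]

Let $\cD_j,V_j,T_j$ be the operators on the closed manifold $M$ defined by $g_j$,
$f_j$ and $X$. The operator $\cD_j+\psi_jV_j$ is odd and self-adjoint, and has
the same principal symbol as $\cD_j$. By (I), its kernel contains some
$u_j\not\equiv0$. Integration by parts on $(M,g_j)$ gives
\[
\begin{split}
0&=2\,\mathrm{Re}\int_M\langle\cD_ju_j+\psi_jV_ju_j,V_ju_j\rangle
\,d\mathrm{vol}_{g_j}\\
&=\int_M\Big(\langle T_ju_j,u_j\rangle+2\psi_j|V_ju_j|^2\Big)
\,d\mathrm{vol}_{g_j}.
\end{split}
\]
By \eqref{eqn:T}, the last integrand is at least $\psi_j|u_j|^2$ on $U$, and at
least $-C_0|u_j|^2$ on $K$, where $C_0=A\sup_\Omega|\dd f|$. Therefore
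\begin{equation}\label{eqn:noconc}
\int_U\psi_j|u_j|^2\,d\mathrm{vol}_{g_j}\leq C_0\int_K|u_j|^2 .
\end{equation}
In particular $\int_K|u_j|^2\neq0$, and we normalize this integral to be $1$.

On any relatively compact open subset of $\Omega$ we have
$(g_j,f_j,\psi_j)=(g,f,\psi)$ for large $j$. There the $u_j$ are sections of $E$,
solve the fixed elliptic equation $(\cD+\psi V)u_j=0$, and are bounded in $L^2$
by \eqref{eqn:noconc}. By interior estimates, a subsequence converges in
$C^\infty_{\mathrm{loc}}(\Omega)$ to a solution $u$. It satisfies
$\int_K|u|^2=1$, and Fatou's lemma gives
$\int_{U\setminus\cS}\psi|u|^2\leq C_0$.
\end{proof}

The next lemma measures what the potential costs in the Lichnerowicz formula.
Set $C_1=1+\sup_\Omega(|\dd r|+A|\dd f|)$, which does not depend on $\e$, and
\[
W_\e=\frac14(\scal_g-\sigma_f)-\frac{C_1\e}{r^2}.
\]

\begin{lma}\label{lma:Bochner}
Let $u$ satisfy \eqref{eqn:u}. For $\tau>0$, the smooth function
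$v=(|u|^2+\tau^2)^{1/4}$ satisfies
\begin{equation}\label{eqn:v}
\Delta(v^2)\geq\frac4n|\dd v|^2+W_\e v^2-\tau|W_\e|\qquad\text{on }\Omega .
\end{equation}
\end{lma}

\begin{proof}
With $\psi=\e/r$ we have
\[
0=(\cD+\psi V)^2u=\cD^2u+\big(c(\nabla\psi)V+\psi T\big)u+\psi^2V^2u .
\]
Here $|c(\nabla\psi)V+\psi T|\leq C_1\e r^{-2}$ because $r\leq1$, and
$\langle\psi^2V^2u,u\rangle=|\cD u|^2$ by the equation. Put $w=v^2$. Pairing with
$u$ and using (II), we obtain
\begin{equation}\label{eqn:Bochner}
w\Delta w+|\dd w|^2=\frac12\Delta|u|^2\geq|\nabla u|^2+|\cD u|^2+W_\e|u|^2 .
\end{equation}

At a given point choose an orthonormal basis with $|\dd w|=e_1(w)$. Then
$|\dd w|=w^{-1}\mathrm{Re}\langle\nabla_{e_1}u,u\rangle\leq|\nabla_{e_1}u|$. The
right-hand side of
\[
c(e_1)\nabla_{e_1}u=\cD u-\sum_{i\geq2}c(e_i)\nabla_{e_i}u
\]
has $n$ terms, so
$\frac1n|\nabla_{e_1}u|^2\leq|\cD u|^2+\sum_{i\geq2}|\nabla_{e_i}u|^2$ by the
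Cauchy-Schwarz inequality. Hence
\begin{equation}\label{eqn:Kato}
|\nabla u|^2+|\cD u|^2\geq\Big(1+\frac1n\Big)|\dd w|^2 .
\end{equation}
Together with \eqref{eqn:Bochner}, this gives
$w\Delta w\geq\frac1n|\dd w|^2+W_\e(w^2-\tau^2)$. Now divide by $w$, and use
$|\dd w|^2/w=4|\dd v|^2$ and $\tau^2/w\leq\tau$.
\end{proof}

\section{Llarull's theorem across the singular set}\label{sec:proof}

This section contains the proof of Theorem~\ref{intro-main}. We keep the set-up
of Section~\ref{sec:Dirac} and start with a form of Hardy's inequality, valid for
$n$ of either parity.

\begin{lma}\label{lma:Hardy}
Let $q\geq0$ be a continuous function on $\Omega$ with $q\not\equiv0$. Then there
is $\delta>0$ such that
\[
\int\big(|\dd\varphi|^2+q\varphi^2\big)\geq\delta\int\frac{\varphi^2}{r^2}
\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
\end{lma}

\begin{proof}
Replacing $g$ by $g_0$ only changes $\delta$, so we work with $g_0$. Around each
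point of $\cS$ there are coordinates $(x,y)\in\R^{n-k}\times\R^k$, with $k\geq3$,
in which $r$ is comparable to $|y|$. The classical Hardy inequality
\[
\int_{\R^k}\frac{\varphi^2}{|y|^2}\,dy\leq
\frac{4}{(k-2)^2}\int_{\R^k}|\dd\varphi|^2\,dy,
\qquad\varphi\in C_c^\infty(\R^k),
\]
integrated in $x$ and combined with a finite partition of unity, yields
$\int r^{-2}\varphi^2\leq C\int(|\dd\varphi|^2+\varphi^2)$. Take a ball
$B\Subset\Omega$ with $\inf_Bq>0$. Since $M$ is closed and connected, the
Poincar\'e inequality gives
$\int\varphi^2\leq C\int|\dd\varphi|^2+C\int_B\varphi^2$. The lemma follows from
these two estimates.
\end{proof}

The spinor of Section~\ref{sec:Dirac} rules out an inequality of this type for
$\scal_g-\sigma_f$. No sign is assumed for this function in the next statement.

\begin{prop}\label{prop:nogap}
If $n$ is even, there is no $\delta>0$ such that
\begin{equation}\label{eqn:gap}
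\int\Big(\frac1n|\dd\varphi|^2+\frac14(\scal_g-\sigma_f)\varphi^2\Big)
\geq\delta\int\frac{\varphi^2}{r^2}
\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\delta$ exists, and fix $\e=\delta/(2C_1)$. As $r\leq1$, we get
\begin{equation}\label{eqn:gapW}
\int\Big(\frac1n|\dd\varphi|^2+W_\e\varphi^2\Big)\geq\frac\delta2\int\varphi^2
\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
Take $u$ from Proposition~\ref{prop:exist} and $v$ as in
Lemma~\ref{lma:Bochner}. For $\eta\in C_c^\infty(\Omega)$, multiply \eqref{eqn:v}
by $\eta^2$ and integrate by parts:
\[
\begin{split}
\int\eta^2\Big(\frac4n|\dd v|^2+W_\e v^2-\tau|W_\e|\Big)
&\leq-4\int\eta v\langle\dd\eta,\dd v\rangle\\
&\leq\int\Big(\frac2n\eta^2|\dd v|^2+2nv^2|\dd\eta|^2\Big).
\end{split}
\]
Since $|\dd(\eta v)|^2\leq2\eta^2|\dd v|^2+2v^2|\dd\eta|^2$, it follows that
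\[
\int\Big(\frac1n|\dd(\eta v)|^2+W_\e(\eta v)^2\Big)
\leq3n\int v^2|\dd\eta|^2+\tau\int\eta^2|W_\e| .
\]
Apply \eqref{eqn:gapW} to $\varphi=\eta v$ and let $\tau\to0$. The result is
\begin{equation}\label{eqn:Cacc}
\frac\delta2\int\eta^2|u|\leq3n\int|u|\,|\dd\eta|^2 .
\end{equation}

For small $t>0$, choose $\eta$ with $\eta=0$ on $\{r\leq t\}$, $\eta=1$ on
$\{r\geq2t\}$ and $|\dd\eta|\leq C/t$. By the Cauchy-Schwarz inequality and
\eqref{eqn:basic},
\[
\begin{split}
\int|u|\,|\dd\eta|^2
&\leq\frac{C^2}{t^2}\bigg(\int_{\{r\leq2t\}}r\bigg)^{1/2}
\bigg(\int_{\{r\leq2t\}}\frac{|u|^2}{r}\bigg)^{1/2}\\
&\leq C'\bigg(\int_{\{r\leq2t\}}\frac{|u|^2}{r}\bigg)^{1/2},
\end{split}
\]
with $C'$ independent of $t$. By \eqref{eqn:u}, this tends to $0$ as $t\to0$.
Thus \eqref{eqn:Cacc} forces $u\equiv0$, a contradiction.
\end{proof}

\begin{rem}
The usual Lichnerowicz argument would lead to $\int|u|^2|\dd\eta|^2$, which
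\eqref{eqn:u} does not control. The extra $\frac1n$ in \eqref{eqn:Kato} is what
allows the first power of $|u|$ in \eqref{eqn:Cacc}.
\end{rem}

The main theorem follows by comparing Lemma~\ref{lma:Hardy} with
Proposition~\ref{prop:nogap}.

\begin{proof}[Proof of Theorem~\ref{intro-main}]
Assumption (b) says that $\mu_i\mu_j\leq1$ for $i\neq j$, so
$\scal_g\geq n(n-1)\geq\sigma_f$ on $\Omega$. It suffices to show that
$\scal_g\equiv\sigma_f$. Indeed, then $\mu_i\mu_j=1$ for all $i\neq j$, and since
$n\geq3$, every $\mu_i$ equals $1$. This means that $f^*\gs=g$ on $\Omega$, and
Proposition~\ref{prop:isometry} shows that $f$ is a distance isometry.

Suppose that $\scal_g\not\equiv\sigma_f$. Lemma~\ref{lma:Hardy} with
$q=\frac{n+1}{4}(\scal_g-\sigma_f)$ provides $\delta>0$ such that
\begin{equation}\label{eqn:gap2}
\int\Big(\frac1{n+1}|\dd\varphi|^2+\frac14(\scal_g-\sigma_f)\varphi^2\Big)
\geq\delta\int\frac{\varphi^2}{r^2}
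\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$.

\medskip

{\it Case 1. $n$ is even.} Then \eqref{eqn:gap2} implies \eqref{eqn:gap},
contrary to Proposition~\ref{prop:nogap}.

\medskip

{\it Case 2. $n$ is odd.} Let $\Sph^1=\R/2\pi\mathbb Z$, and for $L>0$ set
\[
\tilde M=M\times\Sph^1,\qquad\tilde\cS=\cS\times\Sph^1,\qquad
\tilde g=g+L^2\dd t^2 .
\]
We regard $r$ as a function on $\tilde M$. Fix $y_0\in\Sph^n$ and a smooth
non-decreasing function $\theta:[0,2\pi]\to[0,2\pi]$ which equals $0$, $\pi$,
$2\pi$ near $0$, $\pi$, $2\pi$ respectively. Define
$\tilde f:\tilde M\to\Sph^{n+1}\subset\R^{n+1}\times\R$ by
\[
\tilde f(x,t)=
\begin{cases}
\,\big(f(x)\sin\theta(t),\,\cos\theta(t)\big)&\text{if }0\leq t\leq\pi;\\[1mm]
\,\big(y_0\sin\theta(t),\,\cos\theta(t)\big)&\text{if }\pi\leq t\leq2\pi .
\end{cases}
\]
This map is Lipschitz, and smooth outside $\tilde\cS$. Its first half is the
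suspension of $f$ and its second half has one-dimensional image, so
$\deg\tilde f=\pm\deg f$. Thus $\tilde M,\tilde\cS,\tilde g,\tilde f$ fit the
set-up of Section~\ref{sec:Dirac} in the even dimension $n+1$.

The vector $\partial_t\tilde f$ is orthogonal to $\dd\tilde f(T\Omega)$. Hence the
singular values of $\dd\tilde f$ are $\theta'/L$ together with the numbers
$\mu_i\sin\theta$ (for $t\leq\pi$) or $n$ zeros (for $t\geq\pi$). It follows that
$\sigma_{\tilde f}\leq\sigma_f+C/L$ with $C$ independent of $L$, while
$\scal_{\tilde g}=\scal_g$. Given $\varphi\in C_c^\infty(\Omega\times\Sph^1)$,
apply \eqref{eqn:gap2} on each slice $\Omega\times\{t\}$ and integrate in $t$.
Using $r\leq1$, we find that on $(\Omega\times\Sph^1,\tilde g)$
\[
\int\Big(\frac1{n+1}|\dd\varphi|^2
+\frac14(\scal_{\tilde g}-\sigma_{\tilde f})\varphi^2\Big)
\geq\Big(\delta-\frac{C}{4L}\Big)\int\frac{\varphi^2}{r^2}.
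\]
For large $L$ this contradicts Proposition~\ref{prop:nogap} on $\tilde M$.
\end{proof}

\appendix

\section{From local isometry to distance isometry}

For $x,y\in\Omega$, let $d_g(x,y)$ be the infimum of the $g$-lengths of paths in
$\Omega$ joining them. Paths can be pushed off $\cS$, so $d_g$ is comparable to
$d_{g_0}$ and extends continuously to a distance on $M$. This is the distance
meant in Theorem~\ref{intro-main}. For finite $\cS$, admitting paths through
$\cS$ gives the same distance, since a puncture can be bypassed at arbitrarily
small cost.

In \cite{ChuLeeZhu} the following step is deduced from
\cite[Theorem 2.4]{CHS}. We give an elementary proof, which is a variant of the
covering argument of Wang-Xie \cite[Lemma 2.1]{WangXie2}.

\begin{prop}\label{prop:isometry}
Let $M,\cS,g,f$ be as in Theorem~\ref{intro-main}, with \textup{(a)} and
\textup{(b)} replaced by $f^*\gs=g$ on $\Omega$. Then $f:(M,d_g)\to\Sph^n$ is an
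isometry of metric spaces.
\end{prop}

\begin{proof}
The dense open set $Y=\Sph^n\setminus f(\cS)$ is connected and simply connected,
and its intrinsic distance is the spherical one. For finite $\cS$ this is clear,
as $n\geq3$. In general, let $P$ be a compact interval or $2$-disc, and let
$\gamma:P\to\Sph^n$ be smooth with $\gamma(\partial P)\subset Y$. Project
stereographically to $\R^n$ from a point outside $f(\cS)\cup\gamma(P)$. The set
$\{f(p)-\gamma(z):p\in\cS,\ z\in P\}$ has measure zero, because it is a Lipschitz
image of $\cS\times P$ and $\dim(\cS\times P)<n$. So there are arbitrarily small
translates of $\gamma$ which lie in $Y$, and the boundary remains in $Y$ during
such a translation. Applying this to minimizing geodesics and to discs spanning
loops proves the assertion.

Since $\deg f\neq0$, the map $f:f^{-1}(Y)\to Y$ is onto. It is also a proper local
isometry, hence a covering, and so it has a section $s:Y\to\Omega$ which is a
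local isometry. Both $f|_\Omega$ and $s$ preserve the lengths of paths. Therefore
$f$ is $1$-Lipschitz on $(M,d_g)$, and $s$ extends to a $1$-Lipschitz map
$s:\Sph^n\to(M,d_g)$ with $f\circ s=\mathrm{id}$. This extension is injective, so
its compact image is open by invariance of domain. As $M$ is connected, $s$ is
onto. Thus $f$ and $s$ are mutually inverse $1$-Lipschitz maps.
\end{proof}

\end{document}
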